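\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\spara}{\sigma_\mu^2}
\newcommand{\sperp}{\sigma_\perp^2}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\title{Logarithmic fluctuations for convex hulls\\ of random walks with drift}
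\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the perimeter length of the convex hull of $n$ steps of a planar random walk $S_n$ with finite variance and non-zero drift in direction $\hat\mu$. Wade and Xu obtained a central limit theorem by approximating $L_n$ by $2S_n\cdot\hat\mu$. We show that the error in this approximation satisfies a central limit theorem of its own, on the scale $\sqrt{\log n}$, and we find the exact asymptotics of its variance. Only a second moment is assumed, and the results hold for the first intrinsic volume in every dimension, with explicit constants.

This settles the degenerate case left open by Wade and Xu. For the graph of a simple symmetric walk, $\Var L_n\sim\kappa\log n$ with $\kappa=0.6096\ldots$, and the limit law is Gaussian, contrary to a conjecture of Xu. We determine exactly when the variance is logarithmic, deciding a conjecture of McRedmond and Wade, and we solve the finite-variance case of a problem of Alsmeyer, Kabluchko, Marynych and Vysotsky. We also find the necessary and sufficient tail condition for the non-degenerate central limit theorem.
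\end{abstract}

\section{Introduction}

\subsection{Background on convex hulls of random walks}

Consider a planar random walk $S_n=Z_1+\dots+Z_n$ whose i.i.d.\ increments have finite variance and mean $\mu\ne0$. Put $\hat\mu=\mu/\|\mu\|$ and $\spara=\Var(Z_1\cdot\hat\mu)$, and let $L_n$ be the perimeter length of the convex hull of $S_0,\dots,S_n$. Spitzer and Widom \cite{sw} computed $\Exp L_n$. Snyder and Steele \cite{ss} proved that $L_n/n\to2\|\mu\|$ a.s.\ and that $\Var L_n=O(n)$. The main result of Xu's thesis \cite[\S5.4]{xu}, obtained with Wade \cite{wx}, is that
\begin{equation}\label{eq:wx}
n^{-1/2}\bigl(L_n-\Exp L_n-2(S_n-n\mu)\cdot\hat\mu\bigr)\to0\quad\text{in }L^2 .
\end{equation}
It follows that $\Var L_n=4\spara n+o(n)$, and that $L_n$ is asymptotically normal if $\spara>0$. McRedmond and Wade \cite{mw} showed that $\Exp L_n-2n\|\mu\|$ is of order $\log n$. Extensions of \eqref{eq:wx} to several walks are given in \cite{ikss,cksww}.

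In the \emph{degenerate case} $\spara=0$, which is the case of the graph of a centred one-dimensional walk, \eqref{eq:wx} identifies neither the size nor the law of the fluctuations. For increments $(1,\pm1)$, Xu \cite[\S7.3.1]{xu} conjectured that $\Var L_n/\log n$ converges and that the standardized perimeter has a non-Gaussian limit. McRedmond and Wade \cite[Conjecture 1.13]{mw} conjectured that $\Var L_n/\log n$ has a finite positive limit for every degenerate walk with finite, non-zero variance.

The closest earlier work is by Alsmeyer, Kabluchko, Marynych and Vysotsky \cite{akmv}. In the degenerate case $L_n$ is the sum of the lengths of the concave majorant and the convex minorant. Using random permutations, they proved a central limit theorem for each length separately, and deduced that $\Var L_n=O(\log n)$ under a third moment. They also showed that without a third moment the variance of each length may grow polynomially, and predicted the same for $L_n$. Their method does not give the joint law of the two lengths. They left this as an open problem, and with it the limit law and variance asymptotics of $L_n$.

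\subsection{The model}

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ in $\R^d$, $d\ge2$, with mean $\mu\neq0$, and let $S_0=0$. Let $\Sp$ be the unit sphere, and let $\nu$ be the multiple of its surface measure for which $\int(v\cdot e)^+\nu(\ud e)=2\|v\|$. Define
\[
L_n:=\int_{\Sp}\max_{0\le j\le n}(S_j\cdot e)\,\nu(\ud e),\qquad \Delta_n:=L_n-2S_n\cdot\hat\mu .
\]
Thus $L_n$ is twice the first intrinsic volume of the convex hull. For $d=2$, $\nu$ is arc length and $L_n$ is the perimeter length, by Cauchy's formula.

Write $y^\parallel:=y\cdot\hat\mu$ and $y^\perp:=y-y^\parallel\hat\mu$. Put $Y:=Z-\mu$, $\Sigma:=\Exp[YY^\top]$, $\spara:=\Exp[(Y^\parallel)^2]$, $\sperp:=\Exp\|Y^\perp\|^2$ and $\sigma^2:=\spara+\sperp$. Except in Theorem~\ref{thm:heavy} and its proof, we assume
\begin{description}
\item[(M)] $\Exp\|Z\|^2<\infty$, $\mu\ne0$ and $\sperp>0$.
\end{description}
The last condition only excludes walks that stay on a line. Set
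\[
f(v):=\|v\|-v\cdot\hat\mu,\qquad \psi_i(y):=f(i\mu+y),
\]
and define the sequences
\begin{align*}
b_n&:=\frac1{\|\mu\|}\sum_{i=1}^n\frac1i\,\Exp\bigl[\|Y^\perp\|^2\1\{\|Y^\perp\|^2\le i\|\mu\|^2\}\bigr],\\
J_n&:=\sum_{i=1}^n\Exp\bigl[(\psi_i(Y)+\psi_{n+1-i}(Y))^2\bigr],\qquad
I_n:=\Exp\bigl[\|Y\|^2\min(\|Y\|,n)\bigr].
\end{align*}
The term $J_n$ will account for single large jumps.

Next we define the limiting variance. In the plane it is
\begin{equation}\label{eq:kappa}
\tau^2:=\kappa\,\frac{\sigma_\perp^4}{\|\mu\|^2},\qquad
\kappa:=\frac92-\frac{\pi^2}3-\log2+\sum_{m=2}^\infty\frac1{m^2}\log\frac{m^2}{m^2-1}=0.6096\ldots
\end{equation}
For general $d$, let $\Sp^\perp:=\{u\in\Sp:u\cdot\mu=0\}$. Let $\lambda$ be the surface measure on $\Sp^\perp$, multiplied by the same constant as in the definition of $\nu$; for $d=2$ it is counting measure. Put $\sigma_u^2:=u^\top\Sigma u$. Under (M), $\sigma_u>0$ for $\lambda$-almost every $u$, and we ignore the exceptional set. Then
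\begin{equation}\label{eq:tau}
\tau^2:=\frac2{\|\mu\|^2}\int_{\Sp^\perp}\int_{\Sp^\perp}\sigma_u^2\sigma_v^2\,
\gamma\Bigl(\frac{u^\top\Sigma v}{\sigma_u\sigma_v}\Bigr)\lambda(\ud u)\lambda(\ud v).
\end{equation}
Here $\gamma(1):=3/8$ and $\gamma(-1):=\kappa/4-3/8$, so that \eqref{eq:tau} agrees with \eqref{eq:kappa}. For $|\rho|<1$ we put $\beta:=\arccos(-\rho)$, $\omega:=\pi/\beta$ and
\begin{equation}\label{eq:gamma}
\begin{split}
\gamma(\rho)&:=\frac14\int_0^\beta c_\beta(\alpha)\cot\alpha\,\ud\alpha,\\
c_\beta(\alpha)&:=1+\sin^2\beta\left[\frac{\omega^2}{\sin^2\omega\alpha}-\frac1{\sin^2\alpha}-\frac1{\sin^2(\beta-\alpha)}-\frac{\omega^2-1}3\right].
\end{split}
\end{equation}

\subsection{Main results}

The first theorem identifies the error in \eqref{eq:wx} for every walk, degenerate or not.

\begin{theorem}\label{thm:main}
Suppose that \emph{(M)} holds. Then $0<\tau^2<\infty$, and as $n\to\infty$ the following hold.
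\begin{itemize}
\item[(i)] With $\zeta\sim\cN(0,\Sigma)$ and $\zeta'\sim\cN(0,\tau^2)$ independent,
\[
\left(\frac{S_n-n\mu}{\sqrt n},\ \frac{L_n-2S_n\cdot\hat\mu-b_n}{\sqrt{\log n}}\right)\tod(\zeta,\zeta').
\]
\item[(ii)] $\Var\Delta_n\sim\tau^2\log n+J_n$, and $J_n=O(I_n)$.
\end{itemize}
\end{theorem}

Under a third moment we obtain the second term of the variance of $L_n$ itself.

\begin{theorem}\label{thm:var}
Suppose that \emph{(M)} holds and $\Exp\|Z\|^3<\infty$. Then
\[
\Var L_n=4\spara n+\left(\tau^2+\frac{4\Exp[Y^\parallel\|Y^\perp\|^2]}{\|\mu\|}
-\frac{4\spara\sperp+8\|\Exp[Y^\parallel Y^\perp]\|^2}{\|\mu\|^2}+o(1)\right)\log n .
\]
\end{theorem}

In the degenerate case the second moment suffices for a complete description.

\begin{theorem}\label{thm:deg}
Suppose that \emph{(M)} holds and $\spara=0$. Then
\[
\frac{L_n-2n\|\mu\|-b_n}{\sqrt{\log n}}\tod\cN(0,\tau^2),\qquad
\Var L_n\sim\tau^2\log n+J_n\asymp\log n+I_n .
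\]
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $I_n=o(\log n)$;
\item[(b)] $\Var L_n\sim\tau^2\log n$;
\item[(c)] $(L_n-\Exp L_n)/\sqrt{\Var L_n}\tod\cN(0,1)$.
\end{itemize}
\end{theorem}

\begin{remarks}
(i) Condition (a) holds if $\Exp\|Z\|^3<\infty$. So the conjecture of McRedmond and Wade is true under a third moment. It is false as stated: if $\Pr(\|Y\|>x)\asymp x^{-p}$ with $2<p<3$, then $\Var L_n\asymp n^{3-p}$.

(ii) For increments $(1,\pm1)$, Xu's first conjecture holds with limit $\kappa$, and the second fails. The simulations in \cite{xu} gave the fit $0.6612\log n$.

(iii) We always have $b_n\sim\sperp\|\mu\|^{-1}\log n$. When $\|\mu\|=1$ and $\eta=\|Y^\perp\|^2$, the difference between the two sides is $O(\Exp[\eta(1+\log^+\min(\eta,n))])$. By dominated convergence, $b_n$ may therefore be replaced by $\sperp\|\mu\|^{-1}\log n$ whenever $\Exp[\eta\sqrt{\log^+\eta}]<\infty$.
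\end{remarks}

The next result answers the question in \cite[Remark 1.4]{akmv} for finite variance. The marginal limits are \cite[Theorem 1.1]{akmv}.

\begin{theorem}\label{thm:joint}
Let $Z=(1,\xi)$ with $\Exp\xi=0$ and $\Exp\xi^2=\sigma^2\in(0,\infty)$. Let $L_n^\frown$ and $L_n^\smile$ be the lengths of the concave majorant and the convex minorant of $S_0,\dots,S_n$. Then
\[
\frac{(L_n^\frown-n-b_n/2,\ L_n^\smile-n-b_n/2)}{\sqrt{\log n}}\tod
\cN\left(0,\ \frac{\sigma^4}4\begin{pmatrix}3&2\kappa-3\\2\kappa-3&3\end{pmatrix}\right).
\]
\end{theorem}

Finally, the non-degenerate central limit theorem does not need a second moment perpendicular to the drift.

\begin{theorem}\label{thm:heavy}
Suppose that $\Exp\|Z\|<\infty$, $\mu\ne0$ and $0<\spara<\infty$. Then
\[
\frac{L_n-2n\|\mu\|}{\sqrt{4\spara n}}\tod\cN(0,1)
\quad\text{if and only if}\quad
\lim_{x\to\infty}x^{4/3}\,\Pr(\|Z\|>x)=0 .
\]
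\end{theorem}

\subsection{Outline of the paper}

As in \cite{wx,xu}, we combine Cauchy's formula with martingale differences. The differences of $\Delta_n$ are small, of order $i^{-1/2}$ at distance $i$ from an end of the walk, and our task is to find their leading term. We first subtract the variables $\psi_i(Z_i-\mu)$, which describe the effect of one jump on an otherwise straight path. The remaining differences are bounded \emph{linearly} in the jump, and this is why two moments are enough.

Section~\ref{sec:pre} collects preliminaries and Section~\ref{sec:mean} treats expectations. Section~\ref{sec:mart} gives the martingale approximation, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}--\ref{thm:deg} and~\ref{thm:joint}. The constant is evaluated in Section~\ref{sec:const}, using a theorem of Franceschi and Raschel \cite{fr}. Section~\ref{sec:heavy} proves Theorem~\ref{thm:heavy}.

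\section{Mathematical prerequisites}\label{sec:pre}

All the statements are invariant under scaling, so from now on $\|\mu\|=1$. Write $Y_i:=Z_i-\mu$, $X_j:=S_j-j\mu$ and $\cF_i:=\sigma(Z_1,\dots,Z_i)$. Constants $C$ depend only on $d$ and the law of $Z$.

\subsection{Cauchy formula}

Let $\Sp^-:=\{e\in\Sp:e\cdot\mu<0\}$. We write $e\in\Sp^-$ as $e=-a\mu+\sqrt{1-a^2}\,u$, with $a=a(e)\in(0,1]$ and $u\in\Sp^\perp$. Then
\begin{equation}\label{eq:polar}
\nu(\ud e)=(1-a^2)^{(d-3)/2}\,\ud a\,\lambda(\ud u),\qquad
\nu\{e:|v\cdot e|\le r\}\le Cr/\|v\| .
\end{equation}
We also have
\begin{equation}\label{eq:half}
\int_{\Sp^-}(v\cdot e)^+\,\nu(\ud e)=f(v),\qquad \int_{\Sp^-}v\cdot e\,\nu(\ud e)=-2v\cdot\mu .
\end{equation}
Indeed, the first integrand, including the indicator of $\Sp^-$, is a $1$-homogeneous function of the projection of $e$ onto a plane containing $v$ and $\mu$. By rotation invariance and the normalization of $\nu$, we may integrate over the unit circle of that plane instead. This gives $\|v\|(1-\cos\theta)$, where $\theta$ is the angle between $v$ and $\mu$. The second integral equals $f(v)-f(-v)$.

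Define
\[
M_n(e):=\max_{0\le j\le n}S_j\cdot e,\qquad F_n:=\int_{\Sp^-}M_n(e)\,\nu(\ud e).
\]
A star will denote the same functional applied to the reversed sequence $Z_n,\dots,Z_1$. Since $M_n(-e)=-S_n\cdot e+M_n^*(e)$, \eqref{eq:half} gives the identity
\begin{equation}\label{eq:split}
\Delta_n=F_n+F_n^* .
\end{equation}
We separate the large jumps by putting
\[
\Psi_n:=\sum_{i=1}^n\psi_i(Y_i),\qquad G_n:=F_n-\Psi_n .
\]
The function $f$ is $2$-Lipschitz, and $2i\|v\|\le\|v\|^2+i^2$. Hence
\begin{equation}\label{eq:psi}
0\le\psi_i(y)\le\min\bigl(2\|y\|,\ \|y\|^2/(2i)\bigr).
\end{equation}

\subsection{Useful lemmas}

Let
\[
R_i:=\frac1{\sqrt i}\max_{0\le j<i}\|X_j\|,\qquad
R_i':=\sqrt i\,\sup_{j\ge0}\frac{\|X_{i+j}-X_i\|}{i+j}.
\]
Note that $R_i$ is $\cF_{i-1}$-measurable and $R_i'$ is independent of $\cF_i$.

\begin{lemma}\label{lem:max}
The family $(R_i^2)_{i\ge1}$ is uniformly integrable, and $\Exp[(R_i')^2]\le C$. For $T\ge1$,
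\begin{equation}\label{eq:tail}
\Exp\sup_{j>Ti}\frac{i\|X_j\|^2}{j^2}\le\frac CT .
\end{equation}
\end{lemma}

\begin{proof}
The variables $\|X_i\|^2/i$ converge in law and their means converge to the mean of the limit, so they are uniformly integrable. Doob's inequality for the submartingale $(i^{-1/2}\|X_j\|-K)^+$ gives
$\Exp[((R_i-K)^+)^2]\le4\Exp[((i^{-1/2}\|X_i\|-K)^+)^2]$.
This proves the first claim. By Doob's inequality again, the block $2^kTi<j\le2^{k+1}Ti$ contributes at most $8\sigma^22^{-k}/T$ to \eqref{eq:tail}, and we sum over $k\ge0$. The bound for $R_i'$ follows on treating $j\le i$ and $j>i$ separately.
\end{proof}

\begin{lemma}\label{lem:psi}
The sequence $\Psi_n-b_n/2$ converges a.s. Also $J_n\le CI_n$, and if $\spara=0$ then $J_n\ge(I_n-\sigma^2)/C$.
\end{lemma}

\begin{proof}
For $\|y\|\le i/2$ we have $\psi_i(y)=\|y^\perp\|^2/(\|i\mu+y\|+i+y^\parallel)$, which differs from $\|y^\perp\|^2/(2i)$ by at most $C\|y\|^3/i^2$. Almost surely $\|Y_i\|\le\sqrt i$ for all large $i$, and $\sum_i\|Y_i\|^2i^{-3/2}<\infty$. So, with $\eta_i:=\|Y_i^\perp\|^2$, the series $\sum_i|\psi_i(Y_i)-\eta_i/(2i)|$ converges a.s. Next, $\eta_i\le i$ for all large $i$, and
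$\sum_ii^{-2}\Exp[\eta_i^2\1\{\eta_i\le i\}]\le C\Exp\eta_1$.
By Kolmogorov's criterion, $\sum_i(\eta_i-\Exp[\eta_i\1\{\eta_i\le i\}])/i$ converges a.s. This proves the first claim.

By \eqref{eq:psi}, $\sum_{i\le n}\psi_i(y)^2\le C\|y\|^2\min(\|y\|,n)$, which bounds $J_n$ from above. If $y^\parallel=0$ and $i\le\|y\|$, then $\psi_i(y)=\sqrt{i^2+\|y\|^2}-i\ge(\sqrt2-1)\|y\|$. This gives the lower bound.
\end{proof}

\section{The Spitzer--Widom formula and its consequences}\label{sec:mean}

We use the combinatorial lemma of Hunt, Dyson and Kac (\cite{kac}; see \cite[\S4.2]{xu}). It states that, for any $n$ real numbers with partial sums $t_0=0,t_1,\dots,t_n$, the quantities $\max_{j\le n}t_j$ and $\sum_{k=1}^nt_k^+/k$ have the same average over all orderings of the numbers. With \eqref{eq:half}, it shows that for any square-integrable symmetric function $\chi$ of $Z_1,\dots,Z_n$,
\begin{equation}\label{eq:kac}
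\Exp[\chi F_n]=\sum_{k=1}^n\frac1k\,\Exp[\chi f(S_k)].
\end{equation}

\begin{lemma}\label{lem:mean}
We have $\sup_n|\Exp G_n|<\infty$.
\end{lemma}

\begin{proof}
Let $\phi(x):=f(\mu+x)$. By \eqref{eq:kac} with $\chi=1$,
\[
\Exp G_n=\sum_{k=1}^n\bigl(\Exp\phi(X_k/k)-k\,\Exp\phi(Y/k)\bigr).
\]
Smoothing the norm near the origin, write $\phi=\phi_1+\phi_2$. Here $\phi_1(0)=0$, $\phi_1$ has bounded derivatives of orders one to four, and $\phi_2$ is bounded and vanishes on $\{\|x\|<1/2\}$.

The terms coming from $\phi_2$ are summable. Indeed, finite variance gives $\sum_kk\Pr(\|Y\|\ge k/2)<\infty$, and also $\sum_k\Pr(\|X_k\|\ge k/2)<\infty$ by the Hsu--Robbins theorem \cite{hr}.

For $\phi_1$, let $A$ and $A'$ be independent and centred. By Taylor's formula, the Hessian of $x\mapsto\Exp\phi_1(A+x)-\phi_1(x)$ is bounded by $C\Exp\|A\|^2$. A second use of Taylor's formula gives
\[
\bigl|\Exp[\phi_1(A+A')-\phi_1(A)-\phi_1(A')]\bigr|\le C\,\Exp\|A\|^2\,\Exp\|A'\|^2 .
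\]
Take $A=X_{j-1}/k$ and $A'=Y_j/k$, and sum over $j\le k$. We obtain $|\Exp\phi_1(X_k/k)-k\Exp\phi_1(Y/k)|\le Ck^{-2}$, which is summable.
\end{proof}

\begin{lemma}\label{lem:cov}
If $\Exp\|Z\|^3<\infty$, then
\[
\lim_{n\to\infty}\frac{\Exp[X_n^\parallel F_n]}{\log n}
=\tfrac12\Exp[Y^\parallel\|Y^\perp\|^2]-\tfrac12\spara\sperp-\|\Exp[Y^\parallel Y^\perp]\|^2 .
\]
\end{lemma}

\begin{proof}
Take $Y$ independent of the walk, and put $V:=k\mu+X_{k-1}$. By \eqref{eq:kac} and exchangeability, $\Exp[X_n^\parallel F_n]$ is the sum over $k\le n$ of $\Exp[Y^\parallel f(V+Y)]$. So it suffices to show that $k\Exp[Y^\parallel f(V+Y)]$ tends to the stated limit.

Let $\hat V:=V/\|V\|$, with $\hat V:=0$ if $V=0$. Then
\[
f(V+Y)=f(V)+(\hat V-\mu)\cdot Y+\delta_k,\qquad 0\le\delta_k\le\min\bigl(2\|Y\|,\|Y\|^2/(2\|V\|)\bigr).
\]
The first term contributes nothing. Since $V/k\to\mu$ a.s., we have $k\delta_k\to\|Y^\perp\|^2/2$ a.s. Moreover $k\delta_k\le\|Y\|^2$ on $\{\|V\|\ge k/2\}$, and $k\Pr(\|V\|<k/2)\to0$ by the uniform integrability of $\|X_k\|^2/k$. Hence $k\Exp[Y^\parallel\delta_k]\to\frac12\Exp[Y^\parallel\|Y^\perp\|^2]$.

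Finally, with $x:=X_{k-1}/k$,
\[
\hat V-\mu=x^\perp-x^\parallel x^\perp-\tfrac12\|x^\perp\|^2\mu+O\bigl(\|x\|^2\min(1,\|x\|)\bigr).
\]
Uniform integrability gives $k\Exp[\hat V-\mu]\to-\Exp[Y^\parallel Y^\perp]-\frac12\sperp\mu$. Taking the scalar product with $\Exp[Y^\parallel Y]=\spara\mu+\Exp[Y^\parallel Y^\perp]$ completes the proof.
\end{proof}

\section{Martingale approximation}\label{sec:mart}

\subsection{Control of extrema}

Fix $1\le i\le n$. For $e\in\Sp^-$ and $a=a(e)$, put
\[
M'_{n,i}(e):=\max_{i\le j\le n}(S_j-S_i)\cdot e,\qquad
U_{n,i}(e):=ia+M_{i-1}(e)-X_{i-1}\cdot e-M'_{n,i}(e).
\]
Neither quantity involves $Y_i$. Splitting the maximum at time $i$ gives
\begin{equation}\label{eq:Mn}
M_n(e)=M_{i-1}(e)+\bigl(Y_i\cdot e-U_{n,i}(e)\bigr)^+ .
\end{equation}
Let
\[
\ell(t,s):=(t-s)^+-(-s)^+=t\int_0^1\1\{s<\theta t\}\,\ud\theta .
\]
Then $|\ell(t,s)|\le|t|$, and $\ell$ is $1$-Lipschitz in $s$. Define
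\[
g_{n,i}(y):=\int_{\Sp^-}\ell\bigl(y\cdot e,U_{n,i}(e)\bigr)\,\nu(\ud e),
\qquad\text{and note that}\qquad
\psi_i(y)=\int_{\Sp^-}\ell\bigl(y\cdot e,ia(e)\bigr)\,\nu(\ud e),
\]
by \eqref{eq:half}. By \eqref{eq:Mn}, $G_n$ is the sum of $g_{n,i}(Y_i)-\psi_i(Y_i)$ and an integrable term that does not involve $Y_i$. Hence the martingale differences $D_{n,i}:=\Exp[G_n\mid\cF_i]-\Exp[G_n\mid\cF_{i-1}]$ satisfy
\begin{equation}\label{eq:D}
\sqrt i\,D_{n,i}=r_{n,i}(Y_i)-\Exp[r_{n,i}(Y_i)\mid\cF_{i-1}],\qquad
r_{n,i}(y):=\sqrt i\,\Exp[g_{n,i}(y)-\psi_i(y)\mid\cF_{i-1}].
\end{equation}

Put $K_i:=2R_i+R_i'$. If $\sqrt i\,a\ge R_i'$, then for all $j\ge0$,
\[
(S_{i+j}-S_i)\cdot e\le R_i'(i+j)/\sqrt i-aj\le\sqrt i\,R_i' .
\]
Also $0\le M_{i-1}(e)\le\sqrt i\,R_i$ and $|X_{i-1}\cdot e|\le\sqrt i\,R_i$. Therefore
\begin{equation}\label{eq:U}
|U_{n,i}(e)-ia(e)|\le\sqrt i\,K_i\qquad\text{whenever }\sqrt i\,a(e)\ge K_i .
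\end{equation}

\begin{lemma}\label{lem:dom}
For all $1\le i\le n$ and $y\in\R^d$, we have $|r_{n,i}(y)|\le C\|y\|(1+R_i)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max}, it suffices to show that $|g_{n,i}(y)-\psi_i(y)|\le C\|y\|K_i/\sqrt i$. The directions with $\sqrt i\,a(e)<K_i$ have measure at most $CK_i/\sqrt i$ by \eqref{eq:polar}, and both integrands are bounded by $\|y\|$. On the remaining directions we use \eqref{eq:U}, in two cases.

If $\|y\|\ge i/2$, the Lipschitz property of $\ell$ bounds their contribution by $C\sqrt i\,K_i\le2C\|y\|K_i/\sqrt i$.

If $\|y\|<i/2$, fix $\theta\in[0,1]$. The indicators of $\{U_{n,i}(e)<\theta y\cdot e\}$ and $\{ia(e)<\theta y\cdot e\}$ can differ only if $|(i\mu+\theta y)\cdot e|\le\sqrt i\,K_i$. Since $\|i\mu+\theta y\|\ge i/2$, these directions have measure at most $CK_i/\sqrt i$. Multiply by $\|y\|$ and integrate over $\theta$.
\end{proof}

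\subsection{Approximation for the martingale differences}

Let $\cC_d^0$ be the space of continuous paths $[0,1]\to\R^d$ started at $0$, with the supremum norm. For $z\in\cC_1^0$ and $a>0$, put
\[
W(z,a):=\max_{0\le t\le1}\bigl\{z(t)-z(1)+a(1-t)\bigr\}\ge(a-z(1))^+ .
\]
For $x\in\cC_d^0$, define
\[
p_u(x,a):=\exp\bigl\{-2aW(u\cdot x,a)/\sigma_u^2\bigr\},\qquad
H(x):=\int_{\Sp^\perp}\int_0^\infty u\,p_u(x,a)\,\ud a\,\lambda(\ud u).
\]
We have
\begin{equation}\label{eq:p}
p_u(x,a)\le\1\{a\le2\|x\|_\infty\}+e^{-a^2/\sigma^2}.
\end{equation}
So $H$ is continuous, and $\|H(x)\|\le C(1+\|x\|_\infty)$.

Let $x_i\in\cC_d^0$ interpolate linearly the values $x_i(j/i):=i^{-1/2}X_{\min(j,i-1)}$, $0\le j\le i$. Then $x_i$ is $\cF_{i-1}$-measurable and $\|x_i\|_\infty=R_i$. By Donsker's theorem, $x_i$ converges weakly to a Brownian motion $B$ with covariance matrix $\Sigma$. Set
\[
\eps_{n,i}(y):=r_{n,i}(y)-y\cdot H(x_i).
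\]

\begin{lemma}\label{lem:approx}
The quantity $\Exp[\eps_{n,i}(Y_i)^2]$ is bounded, and it tends to $0$ as $i\to\infty$ and $n/i\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dom}, $|\eps_{n,i}(y)|\le C\|y\|(1+R_i)$. This gives boundedness. It also shows that it suffices to prove $\Exp|\eps_{n,i}(y)|\to0$ for each fixed $y$. Indeed, the uniform integrability of $R_i^2$ then gives $\Exp[\eps_{n,i}(y)^2]\to0$, and we may integrate over the law of $Y_i$ by dominated convergence.

Fix $y$. By \eqref{eq:psi}, $\sqrt i\,\psi_i(y)\to0$. Put $e_i=e_i(a,u):=-(a/\sqrt i)\mu+\sqrt{1-a^2/i}\,u$. By \eqref{eq:polar},
\begin{equation}\label{eq:g}
\sqrt i\,g_{n,i}(y)=\int_{\Sp^\perp}\int_0^{\sqrt i}\ell\bigl(y\cdot e_i,U_{n,i}(e_i)\bigr)(1-a^2/i)^{(d-3)/2}\,\ud a\,\lambda(\ud u).
\end{equation}

First fix $a>0$ and $u$. From the definitions,
\[
i^{-1/2}U_{n,i}(e_i)=W(e_i\cdot x_i,a)-N,\qquad N:=i^{-1/2}M'_{n,i}(e_i).
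\]
The variable $N$ is independent of $\cF_{i-1}$, and has the law of $\max_{j\le n-i}(i^{-1/2}X_j\cdot e_i-aj/i)$. By \eqref{eq:tail}, the terms with $j>Ti$ are all negative with probability at least $1-C/(a^2T)$. Apply Donsker's theorem on $[0,T]$ and let $T\to\infty$. We find that $N$ converges in law to $\sup_{t\ge0}(u\cdot B(t)-at)$, which is exponential with rate $2a/\sigma_u^2$. This law is continuous, so $\Pr(N>s)\to\exp(-2as^+/\sigma_u^2)$ uniformly in $s\in\R$.

Now $\Pr(U_{n,i}(e_i)<\theta y\cdot e_i\mid\cF_{i-1})$ is the value of $s\mapsto\Pr(N>s)$ at $s=W(e_i\cdot x_i,a)-\theta y\cdot e_i/\sqrt i$. This point differs from $W(u\cdot x_i,a)$ by at most $2\|e_i-u\|R_i+\|y\|/\sqrt i$, which tends to $0$ in probability. Consequently
\[
\Exp\Bigl|\,\Exp\bigl[\ell(y\cdot e_i,U_{n,i}(e_i))\mid\cF_{i-1}\bigr]-(y\cdot u)\,p_u(x_i,a)\Bigr|\to0 .
\]
The left-hand side is at most $2\|y\|$. So, for each fixed $A\ge1$, the range $a\le A$ contributes $o(1)$ to $\Exp|\eps_{n,i}(y)|$.

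It remains to treat $a>A$. By \eqref{eq:U}, if $\sqrt i\,a(e)\ge K_i+\|y\|$ then $U_{n,i}(e)\ge\|y\|$, and so $\ell(y\cdot e,U_{n,i}(e))=0$. By \eqref{eq:polar}, the range $a>A$ thus contributes to \eqref{eq:g} at most
\[
C\|y\|\,(K_i+\|y\|)\,\1\{K_i+\|y\|>A\}.
\]
This has mean at most $C(y)/A$, by Lemma~\ref{lem:max}. By \eqref{eq:p}, the contribution of $a>A$ to $y\cdot H(x_i)$ also has absolute mean at most $C(y)/A$. Let $A\to\infty$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\Gamma_n:=\sum_{i=1}^ni^{-1/2}\,Y_i\cdot H(x_i)$. Then $\Exp[(G_n-\Exp G_n-\Gamma_n)^2]=o(\log n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, $\sqrt i\,D_{n,i}-Y_i\cdot H(x_i)$ is $\eps_{n,i}(Y_i)$ minus its conditional mean given $\cF_{i-1}$. By orthogonality of martingale differences, the expectation in question is at most $\sum_{i\le n}i^{-1}\Exp[\eps_{n,i}(Y_i)^2]$. Given $\delta>0$, Lemma~\ref{lem:approx} provides $T$ such that the $i$th term is at most $\delta/i$ for $T\le i\le n/T$. The other terms sum to at most $C(1+\log T)$.
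\end{proof}

\section{Proofs for the limit theorems}\label{sec:proofs}

Let $q(x):=H(x)^\top\Sigma H(x)$. In Proposition~\ref{prop:const} below we show, independently of this section, that $2\Exp q(B)=\tau^2>0$.

\begin{lemma}\label{lem:clt}
As $n\to\infty$, $\Gamma_n/\sqrt{\log n}\tod\cN(0,\Exp q(B))$ and $\Exp[\Gamma_n^2]/\log n\to\Exp q(B)$. The same holds if $H$ is replaced by any continuous map $\cC_d^0\to\R^d$ of at most linear growth.
\end{lemma}

\begin{proof}
The sum of the conditional variances of the martingale $\Gamma_n$ is $\sum_{i\le n}q(x_i)/i$. We claim that
\begin{equation}\label{eq:lln}
\frac1{\log n}\sum_{i=1}^n\frac{q(x_i)}i\to\Exp q(B)\quad\text{in }L^1 .
\end{equation}
We use the covariance argument from the almost sure central limit theorem; see \cite{lp}. Suppose first that $q$ is bounded and Lipschitz. For $i<j$, replacing $Y_1,\dots,Y_{i-1}$ by zero makes $x_j$ independent of $x_i$, and moves it by at most $R_i\sqrt{i/j}$. Hence $\Cov(q(x_i),q(x_j))=O(\sqrt{i/j})$, and the sum in \eqref{eq:lln} has variance $O(\log n)$. Since $\Exp q(x_i)\to\Exp q(B)$, the claim follows in this case.

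In general, $q$ is continuous and non-negative, so it is the increasing limit of bounded Lipschitz functions $q_k\ge0$. The variables $q(x_i)\le C(1+R_i^2)$ are uniformly integrable. Thus $\Exp(q-q_k)(x_i)\to\Exp(q-q_k)(B)$, which is small for large $k$. This proves \eqref{eq:lln}, and with it the statement about second moments.

Put $\zeta_i:=Y_i\cdot H(x_i)$. Then $\zeta_i^2\le C\|Y_i\|^2(1+R_i^2)$, where the two factors are independent. So the $\zeta_i^2$ are uniformly integrable, and for each $\delta>0$,
\[
\frac1{\log n}\sum_{i=1}^n\frac1i\,\Exp\bigl[\zeta_i^2\1\{\zeta_i^2>\delta i\log n\}\bigr]\to0 .
\]
This is Lindeberg's condition. With \eqref{eq:lln}, the martingale central limit theorem \cite[Corollary 3.1]{hh} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q_n:=\Psi_n+\Psi_n^*$ and $\Theta_n:=G_n+G_n^*-2\Exp G_n$. By \eqref{eq:split} and Lemma~\ref{lem:mean},
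\begin{equation}\label{eq:dec}
\Delta_n=Q_n+\Theta_n+2\Exp G_n,\qquad \Exp G_n=O(1).
\end{equation}
Since $\Psi_n^*$ has the law of $\Psi_n$, Lemma~\ref{lem:psi} shows that $Q_n-b_n$ is tight.

Let $m:=\lfloor n/\log n\rfloor$. Then $\log m\sim\log n$ and $\Exp[(\Gamma_n-\Gamma_m)^2]=O(\log\log n)$. Let $\Gamma_m^*$ be $\Gamma_m$ computed from $Z_n,\dots,Z_{n-m+1}$. By Proposition~\ref{prop:approx},
\[
\frac{\Theta_n-\Gamma_m-\Gamma_m^*}{\sqrt{\log n}}\to0
\quad\text{and}\quad
\frac{X_n-(X_{n-m}-X_m)}{\sqrt n}\to0\quad\text{in }L^2 .
\]
For large $n$, the variables $\Gamma_m$, $\Gamma_m^*$ and $X_{n-m}-X_m$ are independent. Part (i) now follows from Lemma~\ref{lem:clt}, the classical central limit theorem and \eqref{eq:dec}.

We also obtain $\Exp[\Theta_n^2]/\log n\to\tau^2$. Together with the convergence in law, this shows that $\Theta_n^2/\log n$ is uniformly integrable. Next, $Q_n=\sum_{i\le n}(\psi_i+\psi_{n+1-i})(Y_i)$ is a sum of independent terms, and $\Exp\psi_i(Y)\le\sigma^2/(2i)$. Hence $\Var Q_n=J_n+O(1)$. Tightness and Chebyshev's inequality give $|\Exp Q_n-b_n|\le C+2\sqrt{\Var Q_n}$, so that $\Exp[(Q_n-b_n)^2]\le C(1+J_n)$.

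The event $E_n:=\{|Q_n-b_n|>(\log n)^{1/4}\}$ has probability tending to $0$, so $\Exp[\Theta_n^2\1_{E_n}]=o(\log n)$. Splitting according to $E_n$ and using the Cauchy--Schwarz inequality,
\[
|\Cov(Q_n,\Theta_n)|=|\Exp[(Q_n-b_n)\Theta_n]|\le O\bigl((\log n)^{3/4}\bigr)+o\bigl(\sqrt{(1+J_n)\log n}\bigr)=o(\log n+J_n).
\]
With \eqref{eq:dec} and Lemma~\ref{lem:psi}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By \eqref{eq:split} and reversal,
\[
\Var L_n=4\spara n+8\,\Exp[X_n^\parallel F_n]+\Var\Delta_n .
\]
Here $I_n$ is bounded, so $\Var\Delta_n\sim\tau^2\log n$. Now apply Lemma~\ref{lem:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
In this case $L_n=2n+\Delta_n$. The displayed statements, and the equivalence of (a) and (b), follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:psi}. Under (b), the tight sequence $(\Delta_n-b_n)/\sqrt{\log n}$ has bounded variances, so it is bounded in $L^2$. Its means therefore tend to $0$, and (c) follows. Conversely, (c) and the first displayed limit imply (b), by the convergence of types theorem.
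\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Here $\Sp^\perp=\{(0,\pm1)\}$. Write $F_n^\pm$ and $H^\pm$ for the contributions of $u=(0,\pm1)$ to $F_n$ and $H$. On the quarter circle $u=(0,1)$ we have $M_n(e)=\sum_v(v\cdot e)^+$, where $v$ runs over the edge vectors of the concave majorant. So by \eqref{eq:half}, $F_n^+$ is the sum of $f(v)$ over the ascending edges of the majorant. Likewise $F_n^-$ is the sum over the descending edges of the minorant. Reversing the increments exchanges the edge vectors of the majorant and the minorant. Hence
\[
L_n^\frown-n=F_n^++(F_n^-)^*,\qquad L_n^\smile-n=F_n^-+(F_n^+)^* .
\]
Put $\Psi_n^\pm:=\sum_{i\le n}\psi_i(Y_i)\1\{\pm\xi_i>0\}$ and $G_n^\pm:=F_n^\pm-\Psi_n^\pm$. The proof of Lemma~\ref{lem:psi}, with $\eta_i=\xi_i^2\1\{\pm\xi_i>0\}$, shows that $\Psi_n^\pm+(\Psi_n^\mp)^*-b_n/2$ is tight. Also $\Exp[G_n^\pm+(G_n^\mp)^*]=\Exp G_n=O(1)$.

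The estimates of Section~\ref{sec:mart} are made direction by direction, so they hold on each quarter circle. Thus Proposition~\ref{prop:approx} holds for $G_n^\pm$, with the martingale $\Gamma_n^\pm$ built from $H^\pm$. Apply Lemma~\ref{lem:clt} to linear combinations of $H^+$ and $H^-$. By \eqref{eq:H} and \eqref{eq:hh} below, $(\Gamma_n^+,\Gamma_n^-)/\sqrt{\log n}$ converges to a centred normal vector with variances $\sigma^4\gamma(1)$ and covariance $\sigma^4\gamma(-1)$. As in the proof of Theorem~\ref{thm:main}, the reversed walk contributes an independent copy. Adding the two gives the stated covariance matrix.
\end{proof}

\section{Exact evaluation of the limiting variance}\label{sec:const}

For $z\in\cC_1^0$, let $h(z):=\int_0^\infty e^{-2aW(z,a)}\,\ud a$. Rescaling $a$ in the definition of $H$ gives
\begin{equation}\label{eq:H}
H(B)=\int_{\Sp^\perp}u\,\sigma_u\,h(u\cdot B/\sigma_u)\,\lambda(\ud u).
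\end{equation}
Let $w$ and $\tilde w$ be standard Brownian motions with correlation $\rho\in[-1,1]$. For $a>0$ put $\sM_a:=\sup_{t\ge0}(w(t)-at)$, which is exponential with rate $2a$. Define $\tilde\sM_a$ from $\tilde w$ in the same way. By Brownian scaling, the correlation $4a\tilde a\Cov(\sM_a,\tilde\sM_{\tilde a})$ depends only on $\rho$ and $t=a/\tilde a$. We denote it by $\mathsf c(\rho,t)$, and note that $\mathsf c(\rho,t)=\mathsf c(\rho,1/t)$.

\begin{lemma}\label{lem:ito}
We have $\rho\,\Exp[h(w)h(\tilde w)]=\frac18\int_0^\infty\mathsf c(\rho,t)\,t^{-1}\ud t$.
\end{lemma}

\begin{proof}
We use the classical stochastic integral representation of the maximum. Let $\sM_a(t):=\max_{s\le t}(w(s)-as)$ and $W_a(t):=\sM_a(t)-w(t)+at$, so that $W_a(1)=W(w,a)$. By the Markov property, the conditional mean of $\sM_a$ given the path up to time $t$ is $\sM_a(t)+e^{-2aW_a(t)}/(2a)$. Since $\sM_a(t)$ increases only when $W_a(t)=0$, It\^o's formula gives
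\[
\sM_a=\frac1{2a}+\int_0^\infty e^{-2aW_a(t)}\,\ud w(t).
\]
Let $k(a,\tilde a):=\Exp\exp\{-2aW(w,a)-2\tilde aW(\tilde w,\tilde a)\}$. By It\^o's isometry and scaling,
$\Cov(\sM_t,\tilde\sM_1)=\rho\int_0^\infty k(t\sqrt s,\sqrt s)\,\ud s$.
Integrate over $t$, and substitute $a=t\sqrt s$ and $\tilde a=\sqrt s$:
\[
\int_0^\infty\frac{\mathsf c(\rho,t)}{4t}\,\ud t=2\rho\int_0^\infty\!\!\int_0^\infty k(a,\tilde a)\,\ud a\,\ud\tilde a=2\rho\,\Exp[h(w)h(\tilde w)].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:corr}
Let $|\rho|<1$, $\beta=\arccos(-\rho)$ and $0<\alpha<\beta$. Then
$\mathsf c\bigl(\rho,\sin\alpha/\sin(\beta-\alpha)\bigr)=c_\beta(\alpha)$, where $c_\beta$ is given by \eqref{eq:gamma}.
\end{lemma}

\begin{proof}
Take $a=\sin\alpha$ and $\tilde a=\sin(\beta-\alpha)$. By time reversal, the law of $(\sM_a,\tilde\sM_{\tilde a})$ is the stationary law of Brownian motion in the quadrant with unit variances, correlation $\rho$, drift $(-a,-\tilde a)$ and orthogonal reflection. Franceschi and Raschel \cite[Theorem 1 and \S2.1]{fr} show that its moment generating function $\varphi$ satisfies
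\begin{equation}\label{eq:fr}
\begin{split}
\bigl(a\theta_1+\tilde a\theta_2-\tfrac12\theta_1^2-\rho\theta_1\theta_2-\tfrac12\theta_2^2\bigr)\varphi(\theta_1,\theta_2)&=\theta_1\varphi_1(\theta_2)+\theta_2\varphi_2(\theta_1),\\
\varphi_1(\theta)&=\frac{a\,\mathsf w'(0)\,\theta}{\mathsf w(\theta)-\mathsf w(0)},
\end{split}
\end{equation}
with the analogous formula for $\varphi_2$. Here
\[
\mathsf w(\theta)=\sT\Bigl(\frac{\theta^++\theta^--2\theta}{\theta^+-\theta^-}\Bigr),\qquad \sT(x)=\cos(\omega\arccos x),\qquad \omega=\pi/\beta,
\]
and $\theta^-<\theta^+$ are the roots of $(1-\rho^2)\theta^2-2(\tilde a-\rho a)\theta-a^2$. In our parametrization $\theta^\pm=(\cos\alpha\pm1)/\sin\beta$, so $\mathsf w(\theta)=\sT(\cos\alpha-\theta\sin\beta)$.

All the functions in \eqref{eq:fr} are analytic near the origin. Compare the coefficients of $\theta_1\theta_2^2$, using the first two moments of the exponential marginals. With the derivatives of $\sT$ evaluated at $\cos\alpha$, we get
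\begin{equation}\label{eq:coef}
\frac a{4\tilde a^2}+\tilde a\Cov(\sM_a,\tilde\sM_{\tilde a})-\frac\rho{2\tilde a}
=a\sin^2\beta\left[\Bigl(\frac{\sT''}{2\sT'}\Bigr)^2-\frac{\sT'''}{6\sT'}\right].
\end{equation}
The equation $(1-x^2)\sT''-x\sT'+\omega^2\sT=0$ and its derivative give
\[
\frac{\sT''}{\sT'}=\frac{\cot\alpha-\omega\cot\omega\alpha}{\sin\alpha},\qquad
\frac{\sT'''}{\sT'}=\frac{3\cot\alpha\,(\cot\alpha-\omega\cot\omega\alpha)+1-\omega^2}{\sin^2\alpha}.
\]
So the bracket in \eqref{eq:coef} equals
\[
\frac1{4a^2}\left[\frac{\omega^2}{\sin^2\omega\alpha}-\frac1{\sin^2\alpha}-\frac{\omega^2-1}3\right].
\]
To finish, multiply \eqref{eq:coef} by $4a$ and use $a^2+\tilde a^2-2\rho a\tilde a=\sin^2\beta$.
\end{proof}

\begin{proposition}\label{prop:const}
For all $\rho\in[-1,1]$,
\begin{equation}\label{eq:hh}
\rho\,\Exp[h(w)h(\tilde w)]=\gamma(\rho).
\end{equation}
Moreover, $2\Exp q(B)=\tau^2\in(0,\infty)$.
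\end{proposition}

\begin{proof}
For $|\rho|<1$, substitute $t=\sin\alpha/\sin(\beta-\alpha)$ in Lemma~\ref{lem:ito}. Then $\ud t/t=(\cot\alpha+\cot(\beta-\alpha))\,\ud\alpha$. Since $c_\beta(\alpha)=c_\beta(\beta-\alpha)$, we obtain \eqref{eq:gamma}.

For the endpoints, write $\tilde w=\rho w+\sqrt{1-\rho^2}\,w'$ with $w'$ independent of $w$. Then $\tilde\sM_{\tilde a}$ is a.s.\ continuous in $\rho$, and its law does not depend on $\rho$. So it is continuous in $L^2$, and $\mathsf c(\rho,t)$ is continuous in $\rho\in[-1,1]$.

Let $\rho\to1$ with $t<1$ fixed. Then $\beta\to\pi$, $\omega\to1$ and $\alpha\to0$, so $\omega^2/\sin^2\omega\alpha-1/\sin^2\alpha$ stays bounded. Also $\sin^2\beta/\sin^2(\beta-\alpha)=1+t^2-2\rho t$. Hence $\mathsf c(1,t)=2t-t^2$, and Lemma~\ref{lem:ito} gives the value $\frac14\int_0^1(2-t)\,\ud t=\frac38$.

Let $\rho\to-1$. Then $\beta\to0$ and $\alpha/\beta\to x:=t/(1+t)$. Hence
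\[
\mathsf c(-1,t)=1+\frac{\pi^2}{\sin^2\pi x}-\frac1{x^2}-\frac1{(1-x)^2}-\frac{\pi^2}3
=\sum_{m\in\mathbb Z\setminus\{0,1\}}\Bigl(\frac1{(m-x)^2}-\frac1{m^2}\Bigr).
\]
We have $\ud t/t=(1/x+1/(1-x))\,\ud x$, and the expression above is symmetric about $x=1/2$. Integrating term by term,
\begin{align*}
-4\,\Exp[h(w)h(-w)]&=\int_0^1\mathsf c(-1,t)\frac{\ud x}x
=\sum_{m\ne0,1}\Bigl(\frac1{m^2}\log\frac m{m-1}+\frac1{m^2(m-1)}\Bigr)\\
&=-\log2-\frac12+\sum_{m\ge2}\Bigl(\frac1{m^2}\log\frac{m^2}{m^2-1}+\frac2{m^2(m^2-1)}\Bigr).
\end{align*}
Since $\sum_{m\ge2}2/(m^2(m^2-1))=\frac72-\frac{\pi^2}3$, this equals $\kappa-\frac32=4\gamma(-1)$. Thus \eqref{eq:hh} holds in all cases.

Now \eqref{eq:H}, \eqref{eq:hh} and Fubini's theorem give $2\Exp q(B)=\tau^2$. This is finite because $H$ has linear growth.

For positivity, write $w(t)=w^\circ(t)+tw(1)$, where the bridge $w^\circ$ is independent of $w(1)$. Then $W(w,a)=\max_t\{w^\circ(t)+(a-w(1))(1-t)\}$. So, given $w^\circ$, $h(w)$ is a positive non-decreasing function of $w(1)$ that tends to $0$ at $-\infty$. It follows that $\Exp[h(w)w(1)]>0$. By \eqref{eq:H},
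\[
\Exp[H(B)\cdot B(1)]=\Exp[h(w)w(1)]\int_{\Sp^\perp}\sigma_u^2\,\lambda(\ud u)>0 .
\]
If $\tau^2$ were zero, then $H(B)$ would lie in the kernel of $\Sigma$ a.s., and so would be orthogonal to $B(1)$. This is a contradiction.
\end{proof}

\section{Heavy-tailed increments}\label{sec:heavy}

The identity \eqref{eq:split} is deterministic, so it remains available without (M).

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
We have $L_n-2n=2X_n^\parallel+\Delta_n$, where $\Delta_n\ge0$ and $2X_n^\parallel/\sqrt n\tod\cN(0,4\spara)$. If two sequences $A_n\le A_n'$ have the same limit law, then $\Exp[\arctan A_n'-\arctan A_n]\to0$, and so $A_n'-A_n\to0$ in probability. Hence the stated central limit theorem holds if and only if $\Delta_n/\sqrt n\to0$ in probability.

Suppose that $\Delta_n/\sqrt n\to0$ in probability. By \eqref{eq:half} and \eqref{eq:split}, $\Delta_n\ge2f(S_n)\ge\|X_n^\perp\|^2/\|S_n\|$. Since $\|S_n\|/n\to1$ a.s., we get $n^{-3/4}X_n^\perp\to0$ in probability. The necessity part of the Marcinkiewicz--Zygmund weak law \cite[Ch.~6]{gut}, applied to each coordinate, gives $n\Pr(\|Y^\perp\|>n^{3/4})\to0$. As $\spara<\infty$, the tail condition follows.

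Conversely, the tail condition implies that
\[
\Exp[\|Y\|^2\1\{\|Y\|\le n^{3/4}\}]=o(n^{1/2}),\qquad
\Exp[\|Y\|\1\{\|Y\|>n^{3/4}\}]=o(n^{-1/4}).
\]
Split each increment at level $n^{3/4}$ and centre both parts. Doob's inequality for the small parts and the triangle inequality for the large parts give $\Exp\max_{j\le n}\|X_j\|=o(n^{3/4})$. Summing over dyadic blocks, $\Lambda_n:=\max_{1\le j\le n}j^{-2/3}\|X_j\|$ has mean $o(n^{1/12})$. For $e\in\Sp^-$ and $a=a(e)$,
\[
M_n(e)\le\max_{0\le j\le n}(\Lambda_nj^{2/3}-aj)\le\min\bigl(\Lambda_nn^{2/3},\ \Lambda_n^3/a^2\bigr).
\]
So, by \eqref{eq:polar},
\[
F_n=\int_0^\infty\nu\{e\in\Sp^-:M_n(e)>t\}\,\ud t\le C\int_0^{\Lambda_nn^{2/3}}\Lambda_n^{3/2}t^{-1/2}\,\ud t=2C\Lambda_n^2n^{1/3}.
\]
Thus $F_n/\sqrt n\to0$ in probability. The same is true of $F_n^*$, and hence of $\Delta_n/\sqrt n$.
\end{proof}

\section{Conclusions and open problems}

The table summarizes the behaviour of $L_n$ under (M). For $d=2$, its first row is due to Wade and Xu \cite{wx}.
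\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
& $\Var L_n\sim$ & Gaussian on scale & $\frac{L_n-\Exp L_n}{\sqrt{\Var L_n}}\tod\cN(0,1)$\\ \hline
$\spara>0$ & $4\spara n$ & $\sqrt n$ & yes\\
$\spara=0$, $I_n=o(\log n)$ & $\tau^2\log n$ & $\sqrt{\log n}$ & yes\\
$\spara=0$, otherwise & $\tau^2\log n+J_n$ & $\sqrt{\log n}$ & no
\end{tabular}
\end{center}

Two questions are not addressed here. One is the rate of convergence in Theorem~\ref{thm:main}; the logarithmic scale suggests that it is slow, which may explain the non-Gaussian appearance of the simulations in \cite{xu}. The other is the limit law of $\Delta_n$ when the variance is infinite, which includes the stable case of the problem in \cite{akmv}.

\end{document}
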